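\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\sl #1 :}\ }
\newcommand{\slD}{\raise.15ex\hbox{$/$}\kern-.57em\hbox{$D$}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cB}{{\cal B}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Exponentiation Conjecture of Quantum Electrodynamics\\[4pt]
at All Loop Orders}
\vskip 1cm
{\large\bf Abstract}
\end{center}
\begin{quotation}
\noindent
We determine the large-order behaviour of the weak-field expansion of the
Euler-Heisenberg Lagrangian of four-dimensional spinor QED at every loop
order, for the on-shell renormalized diagrams with one electron loop. We show
that the radiative corrections change the Bernoulli number asymptotics of the
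one-loop coefficients in only two ways: they supply a factor $e^{\alpha\pi}$,
and they replace the Dirac value of the gyromagnetic ratio by the corrected
one. We then prove, order by order in $\alpha$, the conjecture of Lebedev and
Ritus that the weak-field Schwinger pair creation rate is multiplied by
$e^{\alpha\pi}$. The analogous conjecture for a self-dual field turns out to
be false. The factor in that case is $e^{\alpha\pi}\cos(\pi(g-2)/2)$, which
differs from the conjectured one at three loops.
\end{quotation}

\section{Introduction: Bernoulli numbers and the exponentiation conjecture}

The Bernoulli numbers $B_n$ enter quantum electrodynamics (QED) through the
effective Lagrangian of a constant field \cite{he}. We work in Euclidean space,
absorb the charge into the field, and take the nonzero components to be
\begin{equation}
F_{12}=i\beta m^2,\qquad F_{34}=i\lambda\beta m^2 .
\label{field}
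\end{equation}
For $\lambda=0$, a real $\beta=eE/m^2$ describes an electric field and an
imaginary $\beta$ a magnetic one. For $\lambda=1$ the field is self-dual.
Throughout this paper $\cL$ is the ``quenched'' Lagrangian, the sum of the
diagrams with one electron loop and any number of internal photons. In terms
of the physical electron mass $m$ and $\alpha=e^2/4\pi$ we write
\begin{equation}
\cL=\sum_{l\geq1}\alpha^{l-1}\cL^{(l)},\qquad
\cL^{(l)}\sim m^4\sum_{N\ {\rm even}}c^{(l)}_N(\lambda)\,\beta^N .
\end{equation}
The $c_N^{(l)}$ determine the $l$-loop $N$-photon amplitudes at low energy. At
one loop,
\begin{equation}
c_N^{(1)}(0)=\frac{2^{N-3}|B_N|}{\pi^2N(N-1)(N-2)}
\sim\frac{\Gamma(N-2)}{4\pi^{N+2}} .
\end{equation}
This factorial growth reflects the imaginary part of $\cL$ in an electric
field, which gives the rate of vacuum decay by pair creation.

\head{Theorem 1.1} (Schwinger \cite{schwinger}; Ritus, Lebedev
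\cite{ritus,lr}) For $\lambda=0$ and $\beta\to0^+$,
\begin{equation}
\im\cL^{(1)}\sim\frac{m^4\beta^2}{8\pi^3}\,e^{-\pi/\beta},\qquad
\im\cL^{(2)}\sim\pi\,\im\cL^{(1)} .
\end{equation}

In 1984 Lebedev and Ritus proposed that the factor $1+\alpha\pi$ is the
beginning of $e^{\alpha\pi}$. Two years earlier Affleck, Alvarez and Manton
\cite{aam} had obtained the same factor in scalar QED, by evaluating the
worldline path integral on a circular ``instanton''.

\head{Conjecture 1.1} (Exponentiation \cite{lr}) For every $l$, with
$\lambda=0$ and $\beta\to0^+$,
\begin{equation}
\im\cL^{(l)}\sim\frac{\pi^{l-1}}{(l-1)!}\,\im\cL^{(1)} .
\end{equation}

For a self-dual field the two-loop coefficients have a closed form.

\head{Theorem 1.2} (Dunne and Schubert \cite{sd}) For integer $n\geq2$,
\begin{equation}
\frac{c^{(2)}_{2n}(1)}{c^{(1)}_{2n}(1)}=-\frac{n(n-1)}{\pi B_{2n}}
\Bigl\{\frac{2n-3}{2n-2}B_{2n-2}
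+3\sum_{k=1}^{n-1}\frac{B_{2k}B_{2n-2k}}{(2k)(2n-2k)}\Bigr\}.
\label{twoloop}
\end{equation}

The convolution in (\ref{twoloop}) is the one in Miki's identity \cite{miki}.
This observation was the origin of the Bernoulli number identities of
\cite{bern}, whose authors expected higher convolutions to govern the higher
loop orders. The ratio (\ref{twoloop}) tends to $\pi$, and they made the
following prediction.

\head{Conjecture 1.2} (Dunne and Schubert \cite{multi}; see also \cite{hrs17})
For $\lambda=0$ and for $\lambda=1$,
\begin{equation}
\lim_{N\to\infty}\frac{c^{(l)}_N(\lambda)}{c^{(1)}_N(\lambda)}
=\frac{\pi^{l-1}}{(l-1)!}.
\end{equation}

Neither conjecture has been checked beyond two loops. The difficulty is that,
with any mass other than the physical one, this ratio grows like $N^{l-1}$, so
that the existence of the limit already requires extensive cancellations.
A three-loop test has been pursued in two-dimensional QED \cite{hms,hrs18}, and
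its first coefficients cast doubt on exponentiation \cite{hrs17}. A numerical
study at two loops is given in \cite{dh}. The reviews \cite{fedotov,taya} list
Conjecture 1.1 as open.

In the present paper we settle both conjectures for the quenched Lagrangian.
Let $\lambda$ be complex with $|\lambda|<1$, or let $\lambda=1$, and put
\begin{equation}
d_N=\frac{\Gamma(N-2)}{4\pi^{N+2}}\times
\begin{cases}\pi\lambda/\sin\pi\lambda,&|\lambda|<1,\\
N,&\lambda=1.\end{cases}
\end{equation}
We show (Theorem 5.1) that, at each order in $\alpha$ and for every $\delta>0$,
\begin{equation}
\sum_{l\geq1}\alpha^{l-1}c_N^{(l)}(\lambda)
=d_N\Bigl[e^{\alpha\pi}\cos\frac{\pi\lambda g}{2}+O(N^{-1+\delta})\Bigr],
\label{main}
\end{equation}
where $g=2+\alpha/\pi+\ldots$ is the gyromagnetic ratio of the electron in
quenched QED. Thus Conjecture 1.2 is true for $\lambda=0$, and fails at three
loops for $\lambda=1$ (Theorem 5.2). Conjecture 1.1 is true for all $l$
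(Theorem 6.1). A spin factor of this form is known at one loop for particles
with a magnetic moment put in by hand \cite{kruglov}; in (\ref{main}) it is
generated by the diagrams.

The proof does not evaluate any multiloop diagram. In section 2 we decompose
the photon propagator into Gaussians. In section 3 we treat Gaussians of fixed
width, for which the circle of \cite{aam} dominates. In section 4 we pass to
all widths by induction on the number of photons, using polynomial
interpolation in $1/N$. (Interpolation in $1/N$ is used in a similar spirit in
random matrix theory \cite{cgtv}.) In section 5 we remove the ultraviolet
regulator by the three circles theorem, and in section 6 we deduce the pair
creation rate. The perturbative renormalizability of QED is taken as known, in
the form (R) below.

\section{The worldline representation}

All statements are meant at a fixed order in the coupling, and $\lambda$ is
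fixed. The integer $N$ is even and at least some $N_0$ depending on that order.
We write $A,B$ for large exponents and $c$ for small positive constants, which
may change from line to line.

\subsection{Regularization}

Put $S(F)=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$, the spin term in $\slD^2$.
For a smooth photon covariance, let $K_\pm(T)$ be the trace of
$e^{T\slD^2}(0,0)$ over the spinors of chirality $\pm$, averaged over the
photon field. The averaged trace per unit volume is cyclic and $\slD$ reverses
chirality, so $K_+-K_-$ is independent of $T$. Its coefficient of $F^N$ is
$O(T^{N-2})$ for $T\to0$, and therefore vanishes for $N>2$. We can thus keep a
single chirality, the one for which $S(F)$ has eigenvalues
$\pm(F_{12}+F_{34})$, and drop the index on $K$. Apart from terms of order at
most $F^2$,
\[
\cL=-\int_0^\infty\frac{dT}T\,e^{-m_0^2T}K .
\]
Until the end of section 5 we set the bare mass $m_0=1$, and we define $z$ by
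$F_{12}T=i\pi z$. The bare analogue of $\sum_l\alpha^{l-1}c_N^{(l)}/d_N$ is
\begin{equation}
R_N=-\frac1{\pi^Nd_N}\int_0^\infty dT\,T^{N-1}e^{-T}
\oint\frac{dz}{2\pi i}\,z^{-N-1}K(T,z).
\label{RN}
\end{equation}
A rotation reverses $F$, so $K$ is even in $z$. A reflection reverses $\lambda$
and the chirality, so $R_N$ is even in $\lambda$ for $|\lambda|<1$.

We use the Feynman gauge and regularize the photon propagator analytically
\cite{speer}:
\begin{equation}
\frac1{k^2}\ \longrightarrow\ \int_0^\infty dt\,\chi(t)\,e^{-tk^2},\qquad
\chi(t)=\begin{cases}t^{\epsilon'},&t<1,\\ t^{\epsilon},&t\geq1.\end{cases}
\end{equation}
Amplitudes are defined for small $|\epsilon|$ and large $\re\epsilon'$, and then
continued to $\epsilon'=\epsilon$, where the propagator is
$\Gamma(1+\epsilon)(k^2)^{-1-\epsilon}$. This preserves the Ward identities.
From renormalization theory \cite{hepp,speer,lz,fhrw} we need the following.

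\medskip\noindent
{\bf (R)} {\sl There is a series $Z=1+O(\alpha)$, with coefficients meromorphic
near $\epsilon=0$, such that for $m_0=Z$ and $\epsilon'=\epsilon$ the
coefficients of $F^N$ in $\cL$, $N\geq6$, are holomorphic at $\epsilon=0$.
Their values there are the renormalized coefficients.}
\medskip

Indeed, these diagrams have only self-energy and vertex subdivergences, and the
factors $Z_1=Z_2$ cancel around the electron loop. No on-shell statement is
assumed in (R).

It is convenient to do the $t$ integrals last. Let $\alpha_1,\ldots,\alpha_L$ be
commuting variables with $\alpha_j^2=0$, and give the photon field $eA_\mu$ the
covariance
\begin{equation}
\delta_{\mu\nu}\sum_{j=1}^L\alpha_jD_{t_j}(x),\qquad
D_t(x)=4\pi t\int\frac{d^4k}{(2\pi)^4}\,e^{-tk^2+ikx}
=\frac{e^{-x^2/4t}}{4\pi t}.
\label{gauss}
\end{equation}
Sections 2 to 4 concern this theory, and estimates there apply to each
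coefficient in the $\alpha_j$. One returns to the regularized theory by the map
\begin{equation}
f\ \longmapsto\ \sum_{L\geq0}\frac{\alpha^L}{L!}
\int\prod_{j=1}^L\chi(t_j)\frac{dt_j}{t_j}\ [\alpha_1\cdots\alpha_L]f ,
\label{map}
\end{equation}
which respects sums and products.

\subsection{The closed loop}

The worldline form of perturbation theory in a constant field \cite{rss} reads
\begin{equation}
K=\frac1{(4\pi T)^2}\,\frac{\pi z}{\sin\pi z}\,
\frac{\pi\lambda z}{\sin\pi\lambda z}
\Bigl\langle{\rm tr}\,{\cal P}\,e^{\int_0^TS(F)d\tau}
\prod_j(1+\alpha_jV_j)\Bigr\rangle ,
\label{master}
\end{equation}
\[
V_j=2\pi t_j\int\frac{d^4k}{(2\pi)^4}e^{-t_jk^2}\!\int\!\!\int d\tau\,d\tau'\,
\bigl(i\dot x_\mu(\tau)+S_\mu(k)\bigr)
\bigl(i\dot x_\mu(\tau')-S_\mu(k)\bigr)\,e^{ik(x(\tau)-x(\tau'))}.
\]
Here the times run over a circle of length $T$. The matrices
$S_\mu(k)=iS(k\wedge e_\mu)$ are inserted at $\tau$ and $\tau'$, and $\cal P$ is
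path ordering. The average is Gaussian:
\begin{equation}
\langle e^{i(J,\dot x)}\rangle=e^{-(J,GJ)},\qquad
(J,J')=\int_0^TJ\cdot J'\,d\tau .
\end{equation}
The operator $G$ has eigenvalue $n/(n-z)$ on the real two-dimensional space
where $J_1+iJ_2$ is a multiple of $e^{2\pi in\tau/T}$, and eigenvalue
$n/(n-\lambda z)$ on the corresponding space for $J_3+iJ_4$ (for a suitable
orientation). Write $G=1+\cC$. In the first plane the entries of the kernel
$\cC(\tau-\tau')$ are combinations of
\begin{equation}
\frac1T\,\frac{\pi z}{\sin\pi z}\,e^{\pm i\pi z(1-2u)},\qquad
u=\frac{\tau-\tau'}T\in(0,1),
\label{kernel}
\end{equation}
and likewise in the second. The jump of $\cC$ at $\tau=\tau'$ is a numerical
multiple of $F$. At a jump we always take the mean value.

By Wick's theorem (\ref{master}) is a finite sum of diagrams. In each of them
the vertices have a fixed cyclic order and are separated by gaps $\sigma_i$ with
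$\sum\sigma_i=T$. (The term $1$ in $G$ may merge two vertices.) Choose for each
photon one of the two arcs between its ends, of length $s_j$, and let $p(\tau)$
be the sum of the $k_j$ over the arcs containing $\tau$. The choice is
immaterial, since $G$ annihilates constants. The integrand is then
\begin{equation}
P(k)\,e^{-Q},\qquad Q=\sum_jt_jk_j^2+(p,Gp),
\label{integrand}
\end{equation}
times $\prod_j t_j$. The polynomial $P$ has degree at most $2L$. It is built from
the spin matrices, the rotations $e^{\sigma_iS(F)}$, and the values of $Gp$ and
$\cC$ at the vertices.

\head{Lemma 2.2.1} For $|z|\leq1+c$ and $|\re z|\leq1-1/N$, the function $K$ is
holomorphic, and its coefficient of $\prod_{j\in I}\alpha_j$ is
\[
O\Bigl((N+T+T^{-1})^A\prod_{j\in I}(t_j^{-1}+t_j^{-A})\Bigr).
\]
The same bound, with $N^A$ as the first factor, holds for $R_N$.

\head{Proof} The eigenvalues of $G$ have non-negative real part, so
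$|e^{-(p,Gp)}|\leq1$. The kernel of $\cC$ is $O(N/T)$. Integrate
(\ref{integrand}) in absolute value, and take $|z|=1-1/N$ in (\ref{RN}).
$\square$

\subsection{The open line: mass and gyromagnetic ratio}

We call $\ell_j=\max(1,\sqrt{t_j})$ the range of photon $j$. The next lemma says
that on a moving worldline its ends stay within a time of order $\ell_j$.

\head{Lemma 2.3.1} Suppose that the nonzero eigenvalues of $G$ lie in a fixed
compact subset of the open right half-plane. Let $a_1,\ldots,a_L$ be real
vectors, with $|a_j|\geq cs_j$ for some $j$. Then, for some $c'>0$,
\[
\int d^{4L}k\,P(k)\,e^{-Q+i\sum k_ia_i}
=O\Bigl(e^{-c's_j/\ell_j}\int d^{4L}k\,e^{-\sum t_ik_i^2}
\sup_{|k'-k|\leq1}|P(k')|\Bigr).
\]

\head{Proof} Shift $k_j$ by $i\delta a_j/(|a_j|\ell_j)$. The linear term gains
$e^{-c\delta s_j/\ell_j}$, and $e^{-t_jk_j^2}$ loses at most $e^{\delta^2}$. If
$ip'$ is the change in $p$, completing the square in each eigenspace gives
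\[
\re(p+ip',G(p+ip'))\geq-{\rm const}\,(p',p')
=-{\rm const}\,\delta^2s_j/\ell_j^2 .
\]
Take $\delta$ small. $\square$

\medskip
Let $w$ be a real vector and $\omega=w^2/4>0$. For $F=0$, the Fourier transform
of the averaged kernel $e^{s\slD^2}(0,x)$ at momentum $iw/2$ is $e^{s\omega}$
times the average in (\ref{master}), without the trace, taken on the interval
$[0,s]$ with mean velocity $w$ and $G=1$. Each photon covers an interval. We
call a connected component of the union of these intervals a {\sl cluster}. The
average factorizes over clusters.

Let $\zeta(ds)$ be the total weight of the clusters of length $s$ with a given
initial point. By Lemma 2.3.1 it decays exponentially. It commutes with the
stabilizer of $w$ in Spin(4), which acts irreducibly on Weyl spinors, so it is
a scalar depending only on $\omega$. Summing over sequences of clusters, we find
that the average of $(m_0^2-\slD^2)^{-1}$ is
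\[
\Bigl[m_0^2-\omega-\int\zeta(ds)\,e^{-s(m_0^2-\omega)}\Bigr]^{-1}.
\]
Up to a factor $m_0$ this is the part of the Dirac propagator that is even in
the $\gamma$ matrices. Its pole lies at $m_0^2=h(\omega)$, where
\begin{equation}
h(\omega)=\omega+\varphi(\omega),\qquad \varphi=\int\zeta(ds)\,e^{-s\varphi}.
\label{pressure}
\end{equation}
The second equation also says that $\varphi$ is the pressure of a gas of hard
rods with activity $\zeta$ \cite{tonks}.

Now add, to first order, a field with $Fw=0$, that is, a magnetic field in the
rest frame. In the Fock-Schwinger gauge it inserts $S(F)$ and adds to $G$ a
multiple of $F\,{\rm sgn}(\tau-\tau')$, with the same jump as $\cC$. This kernel
does not contribute between different clusters, because the total current $J$
of a cluster averages to a multiple of $w$. So after dividing out the free
rotation $e^{sS(F)}$, the only effect is a variation of $\zeta$. By symmetry it
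is a multiple of $S(F)$. Let $(\kappa-1)S(F)$ be the resulting variation of
$\varphi$. The pole moves to $m_0^2=h(\omega)+\kappa(\omega)S(F)$. For $m_0=1$
this is $\omega=M^2-\frac g2S(F)$, where
\begin{equation}
h(M^2)=1,\qquad \frac g2=\frac{\kappa(M^2)}{h'(M^2)} .
\label{Mg}
\end{equation}
Thus $M$ is the pole mass and $g$ the gyromagnetic ratio. We abbreviate
\begin{equation}
\mu=\ln M^2,\qquad \Omega=\cos\frac{\pi\lambda g}2 .
\end{equation}
In the regularized theory $M$ and $g$ are given by (\ref{map}) and continuation
in $\epsilon'$, like any other amplitude. Their existence will be part of what
we prove.

\section{Photons of fixed range}

Fix a subset $H\subset\{1,\ldots,L\}$ of ``hard'' photons. For the remaining
``soft'' photons write $t_j=N^2u_j$. In this section $N\to\infty$ with the hard
$t_j$ and the soft $u_j$ fixed. Put
\begin{equation}
\ell=\max_{j\in H}\ell_j\quad(\ell=1\ {\rm if}\ H=\emptyset),\qquad
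\Lambda=\Lambda_H=1+\sum_{j\in H}\frac1{t_j}+\sum_{j\notin H}\frac1{u_j}.
\end{equation}
The quantities $\varphi,h,\kappa,M,g$ refer here to the hard photons alone. We
write $\mu_H,\Omega_H$ for the corresponding $\mu,\Omega$.

\subsection{Reduction to a saddle point}

Let $\iota=1$ if $\lambda=1$, and $\iota=0$ otherwise. The eigenvalue $1/(1-z)$
of $G$ belongs to a space of real dimension $2+2\iota$, consisting of the
velocities $v(\tau)$ of uniformly traversed circles. We write its contribution
to the average as an integral over $v$, with weight proportional to
$e^{-Ty(1-z)}$, where $y=v^2/4$. The rotations preserving $F$ act transitively
on the $v$ of given length, so we may take $v$ in the first plane. For $z$ near
$1$ with $\re z<1$ this gives
\begin{equation}
K=\frac{\Delta(z)}{(4\pi T)^2}\int_0^\infty T\,dy\,(Ty)^\iota e^{-Ty(1-z)}\,W,
\qquad
\Delta(z)=(1-z)^{1+\iota}\frac{\pi z}{\sin\pi z}\,
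\frac{\pi\lambda z}{\sin\pi\lambda z}.
\label{KW}
\end{equation}
Here $W$ is the average in (\ref{master}) with $\dot x=v+\eta$. The fluctuation
$\eta$ is governed by $G$ {\sl with the eigenvalue $1/(1-z)$ replaced by zero}.
For the rest of this section $G=1+\cC$ denotes this modified operator. Thus
$Gv=0$, and the jump of $\cC$ is unchanged. The integrand (\ref{integrand})
acquires the factor $e^{i(p,v)}$, and $P$ now also contains $v$.

In a fixed neighbourhood of $z=1$, the operator $G$ satisfies the hypothesis of
Lemma 2.3.1. There $W$ is holomorphic in $z$ and polynomially bounded in
$T,T^{-1},y,\Lambda$.

\head{Lemma 3.1.1} Put $T=Nr$, and let $\rho>0$ be small. Up to an error
$O(\Lambda^BN^{-n})$ for every $n$,
\begin{equation}
R_N=-\frac{N^{N-1}}{2\Gamma(N-2)}\int dr\,dy\,\frac{dz}{2\pi i}\,
\frac{(ry)^\iota\Delta(z)}{r^2z\,\Delta(1)}\,e^{-N\Psi}\,W,
\label{saddle}
\end{equation}
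\[
\Psi=r-\ln r+\ln z+ry(1-z).
\]
The integral is over real $r,y$ and $\re z=1/(ry)$, within a distance
$N^{\rho-1/2}$ of $r=y=z=1$.

\head{Proof} In (\ref{RN}) integrate over the boundary of the region of Lemma
2.2.1. The circular arcs give an exponentially small contribution, and the two
vertical segments contribute equally. On the right segment insert (\ref{KW}).
Move the segment until $\re z$ is the point of $[1-c^2,1+c^2]$ nearest to
$1/(ry)$.

On the two horizontal pieces so created, $|z|\geq1+c/2$. The factor
$|e^{-Ty(1-z)}|$ there is at most $e^{2Nc^2}$ if $ry\leq2$, and at most
$e^{-ry}$ otherwise. These pieces are therefore negligible. Where
$\re z=1/(ry)$ we have
\[
\re\Psi=(r-\ln r)+(ry-1-\ln ry)+\tfrac12\ln\bigl(1+(ry\,\im z)^2\bigr).
\]
Outside this range of $ry$ the middle term is continued by its tangent lines.
Hence $\re\Psi$ has a unique, nondegenerate minimum at $(1,1,1)$. The
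polynomial bound on $W$ and Stirling's formula complete the proof. $\square$

\subsection{A uniform asymptotic expansion}

We say that $f(N)$ has a {\sl uniform expansion} $\sum_{k\geq k_0}f_kN^{-k}$ if
there is an $A$ with the following property. For every $0<\theta<\frac12$ and
every $n\geq k_0$ there is a $B$ such that
\begin{equation}
f(N)-\sum_{k<n}f_kN^{-k}=O\bigl(\Lambda^BN^{A-n\theta/2}\bigr)
\qquad{\rm whenever}\quad\ell\leq N^{1-\theta}.
\label{uniform}
\end{equation}
The $f_k$ may depend on the hard $t_j$ and the soft $u_j$, but the implied
constant may not. Sums and products of such functions again have uniform
expansions.

\head{Lemma 3.2.1} $R_N$ has a uniform expansion.

\head{Proof} Take $\rho=\theta/20$, and suppose first that $\Lambda\leq N^\rho$.
For each hard photon choose the shorter arc. The chord of the circle spanned by
it has length at least $cs_j$. By Lemma 2.3.1 we may therefore restrict to
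$s_j\leq\ell_jN^\rho$ for $j\in H$. We may then restrict to
$|k_j|\leq N^\rho/\sqrt{t_j}$ for all $j$. Both errors are smaller than any
power of $N$.

Call a gap short if it lies in a hard arc. Write each of the other gaps as a
fraction of their total length. Put $\hbar=1/N$, and $k_j=\hbar q_j$ for the
soft photons. The times $\tau/T$ of the vertices are then polynomials in the
fractions and in the quantities $\hbar\sigma_i/r$, with $\sigma_i$ short. The
exponent becomes
\begin{equation}
-\sum_{j\in H}t_jk_j^2-\sum_{j\notin H}u_jq_j^2-(p_H,p_H)+{\cal E},
\label{exponent}
\end{equation}
where $p_H$ is the hard part of $p$.

Consider the variables $q_j$, and $\sigma_ik_j$ for gaps $i$ inside the hard arc
$j$. All of them are at most $N^{3\rho}$. The term $\cal E$ is a linear form in
these variables, coming from $i(p,v)$, plus $\hbar$ times a quadratic form. Its
coefficients are holomorphic in $r,y,z$ and in the $\hbar\sigma_i$. At
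$\hbar=0$, $r=y=z=1$ it takes a purely imaginary value ${\cal E}_0$. It follows
that ${\cal E}-{\cal E}_0$ is bounded on the complex polydisc
\[
|\hbar|\leq\ell^{-1}N^{-7\rho},\qquad |r-1|,\ |y-1|,\ |z-1|\leq N^{-7\rho}.
\]
The other factors, apart from a fixed integer power of $N$, are holomorphic and
$O(N^A)$ on this polydisc.

Expand in $\hbar,r-1,y-1,z-1$. By Cauchy's estimates, on the domain of
(\ref{saddle}) each power of $\hbar$ and each pair of the other variables gains
at least $N^{-\theta/2}$. The normalized integrals of monomials against
$e^{-N\Psi}$ have expansions in integer powers of $1/N$, by the ordinary saddle
point method. This gives (\ref{uniform}), except that the coefficients are
still integrals over the restricted domain.

Each of their integrands is a polynomial in $\sigma,k,q$ times the exponential
of (\ref{exponent}) with ${\cal E}={\cal E}_0$. We remove the restriction on the
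momenta by Gaussian decay, and then the one on the $s_j$ by Lemma 2.3.1 with
$G=1$. The errors are again negligible. The resulting $f_k$ are independent of
$N$ and $\theta$, and are bounded by powers of $\ell$ and $\Lambda$. This bound
and Lemma 2.2.1 give (\ref{uniform}) also for $\Lambda>N^\rho$, after increasing
$B$. $\square$

\subsection{The leading term}

It remains to identify the beginning of the series, and for this no uniformity
is needed. On a circle of radius $a$, the value of $V_j$ without its spin terms
is
\begin{equation}
-\frac12\oint\!\oint dx\cdot dx'\,D_{t_j}(x-x')=Y\Bigl(\frac{a^2}{2t_j}\Bigr),
\qquad Y(x)=-\pi x\,e^{-x}I_1(x),
\end{equation}
with $I_1$ the modified Bessel function. Given $v(\tau)$, define $w(\tau)$ and
$\omega=w^2/4$ by $v=h'(\omega)\,w$. This has a unique solution, because $h'-1$
is nilpotent. Put
\begin{equation}
\phi(y)=\varphi+\omega\varphi'^2,\qquad
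{\cal D}=\det\bigl(1-\cC\,(\varphi'+2\omega\varphi''\,\hat v\hat v^T)\bigr),
\label{det}
\end{equation}
where $\hat v=v/|v|$, and $\varphi$ and its derivatives are taken at $\omega$.
The determinant is defined by its trace expansion, with ${\rm Tr}\,\cC$ summed
symmetrically over the modes.

\head{Lemma 3.3.1} As an asymptotic series in $1/N$ at fixed $r,y,z$,
\begin{equation}
W=e^{T\phi(y)}\Bigl\{2\cos(\vartheta+\pi\lambda z\kappa)\,{\cal D}^{-1/2}
\exp\sum_{j\notin H}\alpha_jY\Bigl(\frac{r^2y}{2\pi^2u_j}\Bigr)
+O(N^{-1})\Bigr\}.
\label{Wform}
\end{equation}
Here $\vartheta-\pi z$ is nilpotent and does not depend on $\lambda$.

\head{Proof} We rearrange the Taylor series in $\hbar$ of the preceding proof.

{\sl Step 1: a shift.} The hard photons couple to the path through
$e^{i(J,\dot x)}$. Here $J$ is $p_H$ plus point sources at the vertices, of
which the multilinear part is to be taken. Let ${\cal V}(\eta)$ be the product
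of the soft factors $1+\alpha_jV_j$. Define the nilpotent number $b$ by
$w=(1-2b)v$, and put $\tilde J=J+ibv$. Since $\cC v=-v$,
\begin{equation}
\bigl\langle e^{i(J,v+\eta)}{\cal V}(\eta)\bigr\rangle
=e^{Tb^2v^2}\;e^{i(J,w)-(J,J)}\;e^{-(\tilde J,\cC\tilde J)}\,
\bigl\langle{\cal V}(\eta+2iG\tilde J)\bigr\rangle .
\label{shift}
\end{equation}
Our choice of $w$ means that
\begin{equation}
bv=\tfrac12\varphi'\,w=\nabla_w\varphi .
\label{tadpole}
\end{equation}

{\sl Step 2: legs.} Expand the last two factors of (\ref{shift}) in $\tilde J$,
and call each factor $i\tilde J(\tau)$ a {\sl leg}. The kernel $\cC$ is of order
$1/T$ and carries two legs. In $\cal V$, each $\eta$ comes with a time integral
and a factor $1/T$. It either becomes a leg, or is contracted with another
$\eta$ to give $O(1/T)$. Each soft spin matrix comes with $T^{-2}d\tau$.

A term with $d$ legs and $f$ soft spin matrices therefore has a kernel of order
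$T^{-d/2-2f}$. Apart from its power of $T$, this kernel is a smooth function of
the times $\tau/T$ for each ordering of them. It is smaller by at least
$T^{-1/2}$ unless all soft photons take their classical value $Y$.

{\sl Step 3: clusters.} Regard the times of the soft spin matrices, and those of
the sources $-bv$ in the legs, as arcs of length zero. Form clusters from these
and the hard arcs. The factor $e^{i(J,w)-(J,J)}$ factorizes over clusters.

Since the clusters are disjoint, their order and their internal data fix the
ordering of all times, and hence the smooth branch of the kernel. Expand this
branch, the velocity $w(\tau)$, and the spin rotation inside each cluster about
the initial point of that cluster. Each order in this expansion costs $1/T$.
Each cluster has now become a matrix inserted at its initial point. The
resulting expression also makes sense for overlapping clusters, if the matrices
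and the branch of the kernel are chosen by the order of the initial points.

{\sl Step 4: blocks.} Write the condition of disjointness as a product over
pairs of clusters of $1-1_{\rm overlap}$, and multiply out (the Mayer
expansion). Call the connected sets of clusters {\sl blocks}. The position of
each block is integrated freely over the circle, and its internal integrals
converge by Lemma 2.3.1. A block with $d$ legs, $f$ soft spin matrices and total
Taylor order $j$ thus contributes
\begin{equation}
T^{\,1-j-d/2-2f}.
\label{count}
\end{equation}

Consider the blocks with $j=f=0$. Contracting their legs with a constant vector
$a$ generates the replacement $w\to w+a$. The sources give a factor $e^{-bv\cdot
a}$ per unit time, inside and outside the clusters alike. The sum of the
connected Mayer graphs per unit time is the pressure (\ref{pressure}). So these
blocks have the scalar generating function
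\begin{equation}
\varphi\bigl((w+a)^2/4\bigr)-b\,v\cdot a .
\label{genfun}
\end{equation}
The blocks with $d=0$ decouple from all others and exponentiate to
$e^{T\varphi}$. With the first factor of (\ref{shift}) this is $e^{T\phi}$.

In a block with $d=1$, the clusters without the leg depend on $w(\tau)$ only
through the constant $\omega$. For each position $\tau$ of the leg, the sum of
these blocks is therefore exactly $\nabla_w\varphi-bv$ at $\tau$. It vanishes
by (\ref{tadpole}).

All other blocks have a non-positive exponent in (\ref{count}). This proves that
$e^{-T\phi}W$ contains no positive powers of $N$. At order $N^0$ the soft photons
are classical, and only blocks with $(j,d)=(0,2)$ or $(1,0)$ survive.

{\sl Step 5: the surviving blocks.} The blocks with two legs are joined into
rings by the kernels $\cC$. In a ring of several blocks both legs of a block may
be placed at one point, since two blocks overlap only on a fraction $O(1/T)$ of
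the circle. In a ring of one block, write $\cC(\pm0)$ as its mean value plus or
minus half the jump. The mean values and the longer rings involve only the
Hessian of (\ref{genfun}). They sum to
$\det(1-2\cC\,\nabla_w\nabla_w\varphi)^{-1/2}={\cal D}^{-1/2}$.

The jump terms and the blocks of type $(1,0)$ add a matrix density to $S(F)$ in
the ordered exponential. This density is a Spin(4) covariant function of
$w,\dot w,F$, linear in $(\dot w,F)$. Split $F=F_\parallel+F_\perp$, where
$F_\parallel$ is of the form $w\wedge a$ and $F_\perp w=0$. Under the stabilizer
of $w$, each of $\dot w$, $F_\parallel$, $F_\perp$ is a triplet, while the
$2\times2$ matrices form a singlet and a triplet. By Schur's lemma the total
density is
\[
\kappa_1S(w\wedge\dot w)+\kappa_2S(F_\parallel)+\kappa_3S(F_\perp),
\]
with coefficients depending only on $\omega$. The part $F_\perp$ annihilates the
sources and the total currents of the clusters. It therefore enters only
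through the variation of $\zeta$ described in section 2.3, and $\kappa_3=\kappa$.

On our circle $w\wedge\dot w$ and $F_\parallel$ lie in the first plane and
$F_\perp$ in the second. The three matrices are constant and commute, and only
the last one involves $\lambda$. The trace is thus
$2\cos(\vartheta+\pi\lambda z\kappa)$. $\square$

\head{Lemma 3.3.2} The series of Lemma 3.2.1 has the form
\begin{equation}
R_N=e^{-(N-2)\mu_H}\Bigl\{\Omega_H\exp\sum_{j\notin H}\alpha_j
Y\Bigl(\frac{e^{-\mu_H}}{2\pi^2u_j}\Bigr)+O(N^{-1})\Bigr\}.
\label{lead}
\end{equation}

\head{Proof} Insert (\ref{Wform}) into (\ref{saddle}). The phase becomes
$\Psi-r\phi(y)$. Its stationary point differs from $(1,1,1)$ by nilpotent terms,
so translating the variables to it is a finite Taylor expansion, and the usual
saddle point formula applies.

From $y=\omega h'^2$ and (\ref{det}) we find
\[
\phi'=1-\frac1{h'},\qquad \phi''=\frac{h''}{h'^4E},\qquad
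E\equiv1+\frac{2\omega h''}{h'} .
\]
The stationarity conditions for $y$, $z$ and $r$ are, in turn, $zh'=1$, $ryz=1$
and $h(\omega)=1$. Hence at the stationary point
\[
\omega=M^2,\qquad z=\frac1{h'},\qquad r=\frac1{h'M^2},\qquad
r^2y=\frac1{M^2},\qquad \Psi-r\phi=1+\ln M^2 .
\]
The Hessian determinant there is $-1+2\phi''/(rz^2)=-1/E$. Relative to the free
case, the Gaussian integral thus gives $E^{1/2}M^{-2N}$. The factor
$(ry)^\iota/(r^2z)$ equals $h'^{\,3+\iota}M^4$.

Next we factorize
\[
{\cal D}=\det(1-\varphi'\cC)\,\det(1-2\omega h''\,\hat v^T\cC'\hat v),\qquad
\cC'=\frac{\cC}{1-\varphi'\cC}.
\]
Each of the $3+\iota$ two-dimensional spaces on which $G=0$ contributes $1/h'$
to $\det(1-\varphi'\cC)^{-1/2}$. Every other one contributes $(n-z)/(n-zh')$, or
the same with $\lambda z$ in place of $z$. By the product formula for the sine,
\[
\det(1-\varphi'\cC)^{-1/2}=h'^{\,-3-\iota}\,\Delta(zh')/\Delta(z).
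\]
On scalar functions of frequency $n\neq0$, the operator $\hat v^T\cC'\hat v$ has
the eigenvalue
\[
\frac z2\Bigl(\frac1{1+n-zh'}+\frac1{1-n-zh'}\Bigr),
\]
which vanishes for $zh'=1$. On constants its eigenvalue is $-1/h'$. So the
second determinant equals $E$.

All factors of $E$, $h'$ and $\Delta$ now cancel. With Stirling's formula and
$z\kappa=g/2$ we obtain (\ref{lead}), with $-\cos(\vartheta+\pi\lambda g/2)$ in
place of $\Omega_H$. Finally, $R_N$ is even in $\lambda$ for $|\lambda|<1$. This
forces $\sin\vartheta=0$ at the stationary point, so $\vartheta=\pi$. $\square$

\section{Photons of arbitrary range}

We subtract from $Y$ its term proportional to the perimeter of the circle:
\begin{equation}
X(x)=Y(x)+\sqrt{\pi x/2}.
\end{equation}

\head{Lemma 4.1} $X$ and its derivatives with respect to $\ln x$ are
$O(\min(x^{1/2},x^{-1/2}))$. At infinity they have asymptotic expansions in odd
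powers of $x^{-1/2}$. Moreover,
\begin{equation}
\int_0^\infty X(x)\,\frac{dx}x=\pi .
\label{pi}
\end{equation}

\head{Proof} The first statements follow from the standard expansions of $I_1$.
The integral from $0$ to $x$ equals
$\sqrt{2\pi x}-\pi\bigl[xe^{-x}(I_0+I_1)+e^{-x}I_0-1\bigr]$, which tends to
$\pi$. $\square$

\medskip
For each $H$ define
\begin{equation}
U_N^H=R_N\exp\Bigl\{(N-2)\mu_H-\sum_{j\in H}\alpha_jX(x_j)
-\sum_{j\notin H}\alpha_jY(x_j)\Bigr\},\qquad
x_j=\frac{N^2e^{-\mu_H}}{2\pi^2t_j}.
\label{U}
\end{equation}
We write $O_*(N^{-1})$ for a quantity which, for every $\delta>0$, is
$O(\Lambda_H^BN^{-1+\delta})$ with some $B=B(\delta)$, uniformly in $N$ and in
{\sl all} the $t_j$. The symbol $O_*(\ell^{-a})$ is defined in the same way.

The next lemma contains all the infrared cancellations. Its proof uses the fact
that, for $N$ slightly larger than its range, a photon may be regarded either as
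hard or as soft.

\head{Lemma 4.2} For every $H$,
\begin{equation}
U_N^H=\Omega_H+O_*(N^{-1}).
\label{key}
\end{equation}
If $t_j$ is the largest of the hard parameters, then the coefficients of
$\alpha_j$ in $\mu_H$ and in $\Omega_H$ are $O_*(\ell^{-1})$.

\head{Proof} We use induction on $|H|$, for any number of soft photons. By
Lemmas 3.3.2 and 4.1, the asymptotic series of $U_N^H$ begins with $\Omega_H$.
For $H=\emptyset$ we have $\ell=1$, and (\ref{key}) follows from Lemma 3.2.1.

Now let $H'=H\setminus\{j\}$, with $j$ as in the statement. By induction
$\mu_{H'}$ and $\Omega_{H'}$ are $O(\Lambda^B)$, where $\Lambda=\Lambda_H$. Write
\[
\mu_H=\mu_{H'}+\alpha_j\mu',\qquad
\nu=\mu'-\frac{e^{-\mu_{H'}/2}}{2\sqrt{\pi t_j}} .
\]
Since $\alpha_j^2=0$, the definition (\ref{U}) gives
\begin{equation}
U_N^H=U_N^{H'}\bigl\{1+\alpha_j(N\nu+\mu'E_N)\bigr\},
\label{compare}
\end{equation}
\[
E_N=-2+\sum_{i\in H'}\alpha_ix_iX'(x_i)+\sum_{i\notin H}\alpha_ix_iY'(x_i)
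=O(\Lambda^B),
\]
with the $x_i$ formed from $\mu_{H'}$.

{\sl The photon $j$ as a soft photon.} Fix a small $\delta>0$, and let
$\theta\leq\delta$. Let $N_1$ be the least even integer not smaller than $N_0$
and $\ell^{1/(1-\theta)}$. If $N$ is at most a fixed multiple of $N_1$, then
$N^2/t_j=O(\Lambda N^{2\theta})$, and so $\Lambda_{H'}=O(\Lambda N^{2\theta})$.
We choose $\theta$ small compared with $\delta/B(\delta)$, where $B(\delta)$ is
the exponent in the induction hypothesis. Then, for any fixed $n$,
\begin{equation}
U_N^{H'}=\Omega_{H'}+O(\Lambda^BN^{-1+2\delta}),\qquad N\leq(n+1)N_1 .
\label{window}
\end{equation}

{\sl The photon $j$ as a hard photon.} Now vary $N$ with the $t_i$, $i\in H$,
and the $u_i$, $i\notin H$, fixed. By Lemmas 3.2.1 and 4.1, $U_N^{H'}$ has a
uniform expansion with respect to $H$. By (\ref{compare}) this expansion begins
with $-\alpha_j\nu\,\Omega_{H'}N$. Choose $n$ so large that the remainder in
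(\ref{uniform}) is $O(\Lambda^BN^{-1})$ for $N\geq N_1$.

Evaluate the expansion at $N=N_1,2N_1,\ldots,(n+1)N_1$. This gives $n+1$ linear
equations for the quantities $f_kN_1^{-k}$, $-1\leq k<n$. Their matrix is a
fixed invertible matrix of Vandermonde type. So (\ref{window}) bounds each term
of the expansion of $U_N^{H'}-\Omega_{H'}$ separately. In particular,
\[
\nu\,\Omega_{H'}N_1=O(\Lambda^BN_1^{-1+2\delta}).
\]
Since $\nu$ depends neither on $\lambda$ nor on the soft photons, we may apply
this with $\lambda=0$ and without soft photons. Then $\Omega_{H'}=1$, and we get
\begin{equation}
\nu=O_*(\ell^{-2}),\qquad \mu'=O_*(\ell^{-1}).
\label{nu}
\end{equation}

{\sl A second interpolation.} By (\ref{nu}), $U_N^H$ also has a uniform
expansion, $\Omega_H+\sum_{k\geq1}f_kN^{-k}$. Choose $n$ for this expansion as
before. From (\ref{compare}), (\ref{window}) and (\ref{nu}),
\begin{equation}
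U_N^H=\Omega_{H'}+O(\Lambda^BN^{-1+3\delta}),\qquad N\leq(n+1)N_1 .
\label{window2}
\end{equation}
The same interpolation shows that $\Omega_H-\Omega_{H'}$ and the $f_kN_1^{-k}$,
$1\leq k<n$, are $O(\Lambda^BN_1^{-1+3\delta})$. The first of these bounds is the
claim about $\Omega_H$. Together with (\ref{window2}) it proves (\ref{key}) for
$N\leq N_1$. For $N\geq N_1$ and $1\leq k<n$,
\[
|f_k|N^{-k}\leq|f_k|N_1^{-k}\,\frac{N_1}N=O(\Lambda^BN^{-1+3\delta}),
\]
which proves (\ref{key}) in this range too. $\square$

\section{The renormalized coefficients}

From now on $R_N,\mu,\Omega$ denote the series in $\alpha$ obtained by the map
(\ref{map}). Put
\[
\pi_\epsilon=(2\pi^2)^{-\epsilon}\int_0^\infty X(x)\,x^{-1-\epsilon}dx .
\]
By Lemma 4.1 this is holomorphic near $\epsilon=0$, and $\pi_0=\pi$.

\head{Lemma 5.1} Fix $\delta>0$ and an order in $\alpha$. If $|\epsilon|$ is small
enough and $\re\epsilon'$ is large enough, the integrals for $\mu$ and $\Omega$
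converge absolutely, and uniformly
\begin{equation}
R_N\exp\bigl\{(N-2)\mu-\alpha\pi_\epsilon N^{2\epsilon}e^{-\epsilon\mu}\bigr\}
=\Omega+O(N^{-1+\delta}).
\label{regulated}
\end{equation}

\head{Proof} Apply Lemma 4.2 with all photons hard. A large $\re\epsilon'$ absorbs
the factor $\Lambda^B$. The bound $O_*(\ell^{-1})$ gives convergence at large
$t_j$.

Consider the coefficient of $\alpha_1\cdots\alpha_L$ in $U_N^H-\Omega_H$. Besides
(\ref{key}), it obeys the bound $O(\Lambda^BN^A\ell^{-1/2})$. Indeed, in each
term the $\alpha_j$ with the largest $t_j$ comes from one of $R_N$, $\mu_H$,
$\Omega_H$, $\alpha_jX(x_j)$, and Lemmas 2.2.1, 4.2 and 4.1 apply. Hence the
region $\max t_j>N^{A'}$ contributes $O(N^{-1})$ if $A'$ is large. On its
complement we use (\ref{key}). The integration loses only a factor
$N^{LA'|\epsilon|}\ln^LN$.

Finally, the image of $\sum\alpha_jX(x_j)$ under (\ref{map}) is
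\[
\alpha\int_0^\infty X\Bigl(\frac{N^2e^{-\mu}}{2\pi^2t}\Bigr)\chi(t)\frac{dt}t
=\alpha\pi_\epsilon N^{2\epsilon}e^{-\epsilon\mu}+O(N^{-1}),
\]
where the error comes from $t<1$. $\square$

\medskip
Call a sequence $f_N(\epsilon')$ {\sl tame} if there is an $A$ with the following
property. For every disc there is a nonzero polynomial $\Pi$ such that, for
large $N$, the product $\Pi f_N$ is holomorphic and $O(N^A)$ on the disc. It is
essential that $A$ does not depend on the disc.

\head{Lemma 5.2} Each coefficient of $R_N$ continues to a tame sequence,
holomorphically and uniformly in $|\epsilon|\leq\frac14$.

\head{Proof} We use (\ref{integrand}) with the original $G$ and $|z|=1-1/N$. By a
smooth partition of unity in the $\sigma_i/T$, we may assume that one gap
$\sigma_0$ exceeds $cT$. Eliminate $\sigma_0$, and choose all arcs to avoid it.
Let $a_e$ run over the $t_j$ and the remaining gaps. Let $p_e$ be the
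corresponding momentum, that is, $k_j$ or the value of $p$ on the gap. The
nonzero eigenvalues of $G$ have real part at least $\frac12$, and $p$ vanishes on
$\sigma_0$. Therefore $\re Q\geq c\sum_ea_ep_e^2$.

Divide the domain into Hepp sectors \cite{hepp}, according to the ordering of
the $a_e$ and the number $1$. Write the parameters below $1$, in decreasing
order, as $\xi_1^2,(\xi_1\xi_2)^2,\ldots$, with $0<\xi_m<1$. Going through all the
parameters in decreasing order, select each $p_e$ that is independent of the
earlier ones. Use the selected $\sqrt{a_e}\,p_e$ as integration variables $q$.
Then $\re Q\geq c|q|^2$. Every $\sqrt{a_e}\,p_e$ is a linear form in $q$, whose
coefficients are bounded multiples of monomials in $\xi$. It is independent of
$\xi$ if $a_e>1$.

We claim that every $\xi$ derivative of $Q$ of positive order is
\begin{equation}
O\bigl((1+N/T)^B\,\re Q\bigr).
\label{dQ}
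\end{equation}
This is clear for $\sum a_ep_e^2$. It is also clear for $(p,\cC p)$ with the modes
$n=\pm1$ left out. That part is a quadratic form in the $\sqrt{\sigma_i}\,p_i$,
with coefficients $\sqrt{\sigma_i\sigma_{i'}}/T$ times uniformly smooth
functions of $\sigma/T$.

A mode $n=\pm1$ of the first plane contributes
\[
\frac{z}{n-z}\,\frac{|\hat p|^2}T,\qquad
\hat p=\int(p_1+ip_2)\,e^{-2\pi in\tau/T}d\tau .
\]
The $\xi$ derivatives of $\hat p$ are $O((1+1/T)^B|q|)$, since the gaps larger
than $1$ feel $\xi$ only through the phase. Also
$\re Q\geq|\hat p|^2/(NT|n-z|^2)$ and $|n-z|\geq1/N$. Hence
\[
\frac{|\hat p|\,|q|+|q|^2}{T|n-z|}=O\bigl((1+N/T)\,\re Q\bigr).
\]
The second plane is treated in the same way, and (\ref{dQ}) follows.

Consequently every $\xi$ derivative of $e^{-Q}$ is
$O((1+N/T)^Be^{-c|q|^2})$. After a fixed monomial in $\xi$ is extracted, $P$ is
smooth in $\xi$. Its derivatives are $O((N+T+|q|)^A(1+N/T)^B)$, where only $B$
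depends on their order. Every $t_j>\max(1,T)$ is selected, so the Jacobian
contains $t_j^{-2}$, and these $t_j$ can be integrated. Integrating over $q$ and
over all parameters above $1$, we are left with
\[
\int\prod_md\xi_m\,\xi_m^{\,2n_m\epsilon'+n'_m}\ f(\xi).
\]
All derivatives of $f$ are $O((N+T)^A(1+N/T)^B)$ with the same $A$. The $n_m'$
are integers, and $n_m$ is the number of $t_j$ that contain $\xi_m$. If $n_m=0$,
then no selected parameter contains $\xi_m$, because the photon momenta already
span everything; so in that case $n'_m\geq0$.

Taylor subtraction in the $\xi_m$ now gives the continuation to any disc, with
poles independent of $N$. Finally,
\[
\int_0^\infty dT\,T^{N-3}e^{-T}(N+T)^A(1+N/T)^B=O\bigl(N^A\,\Gamma(N-2)\bigr)
\]
for every $B$. $\square$

\head{Lemma 5.3} Let $f_N$ be tame, and suppose that $f_N=f+O(N^{-a})$ on some
disc, with $a>0$. Then $f$ continues meromorphically to the plane. On every
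disc, $\Pi\,(f_N-f)=O(N^{-a+\delta})$ for every $\delta>0$.

\head{Proof} Take concentric discs of radii $r_0<r_1<r_2$, the first being the
given one. For $N\leq N'\leq2N$, the function $\Pi\,(f_{N'}-f_N)$ is $O(N^{-a})$ on
the smallest disc and $O(N^A)$ on the largest. By Hadamard's three circles
theorem, on the middle disc it is $O(N^{-a'})$ with
\[
a'=a-(A+a)\frac{\ln(r_1/r_0)}{\ln(r_2/r_0)} .
\]
Take $r_2$ large, and sum over $N,2N,4N,\ldots$. Superfluous zeros of $\Pi$ are
removed by the maximum principle. $\square$

\medskip
We can now prove the formula announced in the introduction.

\head{Theorem 5.1} Let $|\lambda|<1$ or $\lambda=1$. In quenched spinor QED the
renormalized pole mass and the gyromagnetic ratio $g$ are finite at each order
in $\alpha$. For every $l\geq1$ and $\delta>0$, the on-shell renormalized
coefficients satisfy
\begin{equation}
\frac{c_N^{(l)}(\lambda)}{d_N}
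=[\alpha^{l-1}]\Bigl(e^{\alpha\pi}\cos\frac{\pi\lambda g}2\Bigr)
+O(N^{-1+\delta})
\label{t51}
\end{equation}
as $N\to\infty$ through even integers.

\head{Proof} First take $\lambda=0$. The coefficients of $\ln R_N/(2-N)$ are tame
by Lemma 5.2. By Lemma 5.1 they converge at a power rate, on some disc, to those
of $\mu$. By Lemma 5.3, $\mu$ is meromorphic in $\epsilon'$.

For general $\lambda$ the left-hand side of (\ref{regulated}) is therefore tame.
Lemma 5.3 continues $\Omega$, and extends (\ref{regulated}) to all $\epsilon'$
away from the poles, with $2\delta$ in place of $\delta$. Everything is
holomorphic and uniform in small $\epsilon$. So we may put $\epsilon'=\epsilon$ on
a small circle $|\epsilon|=\epsilon_0$, enclosing no pole other than $0$.

The propagator is now a pure power. By scaling, a general bare mass is restored
by replacing $\alpha$ with $\alpha m_0^{-2\epsilon}$ and multiplying by the
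appropriate power of $m_0$. Take $m_0=Z$ from (R). Let $\bar R_N$ be the
corresponding coefficient of $\cL$, normalized as in (\ref{RN}), and let $m$ be
the corresponding pole mass. Then (\ref{regulated}) becomes
\begin{equation}
\bar R_N\,m^{2N-4}\exp\bigl\{-\alpha\pi_\epsilon(N/m)^{2\epsilon}\bigr\}
=\Omega+O(N^{-1+2\delta}),\qquad|\epsilon|=\epsilon_0 .
\label{circle}
\end{equation}

By (R), $\bar R_N$ is holomorphic inside the circle. For $\lambda=0$, equation
(\ref{circle}) shows that $\ln m$ is the uniform limit of $\ln\bar R_N/(4-2N)$ on
the circle. So $m$ has no pole at $\epsilon=0$. The whole left-hand side of
(\ref{circle}) is then holomorphic inside, and so is its limit $\Omega$. Taking
$\lambda=\frac12$ we see that the same holds for $g$.

By the maximum principle (\ref{circle}) holds at $\epsilon=0$. There
$\pi_0=\pi$ and $\bar R_Nm^{2N-4}=\sum_l\alpha^{l-1}c_N^{(l)}/d_N$. $\square$

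\head{Theorem 5.2} For a purely electric or purely magnetic field, Conjecture 1.2
holds for every $l$. For a self-dual field,
\begin{equation}
\sum_{l\geq1}\alpha^{l-1}\lim_{N\to\infty}\frac{c^{(l)}_N(1)}{c^{(1)}_N(1)}
=e^{\alpha\pi}\cos\frac{\pi(g-2)}2
=1+\pi\alpha+\Bigl(\frac{\pi^2}2-\frac18\Bigr)\alpha^2+\ldots ,
\label{t52}
\end{equation}
so that the conjecture fails at $l=3$.

\head{Proof} Put $\lambda=0$ and $\lambda=1$ in (\ref{t51}), and use Schwinger's
value $g=2+\alpha/\pi+O(\alpha^2)$ \cite{schwinger}. $\square$

\head{Comment 5.1} Schwinger's value can also be read off from (\ref{Mg}). The
one-photon clusters give, up to $O(\epsilon)$,
\[
h'-1=\frac\alpha\pi\int_0^1(1+x)(1-I)\,dx,\qquad
\kappa-1=\frac\alpha\pi\int_0^1x(1-3I)\,dx,\qquad
I=\Gamma(\epsilon)\Bigl(\frac{1-x}{x^2}\Bigr)^\epsilon .
\]
The pole cancels in $\kappa-h'$, which tends to $\alpha/2\pi$.

\head{Comment 5.2} The cosine in (\ref{t52}) has no term linear in $\alpha$. This
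is why the anomalous magnetic moment is invisible in the limit of the two-loop
convolution (\ref{twoloop}).

\head{Comment 5.3} The error in (\ref{t51}) excludes the correction of relative
order $N^{-1/2}$ that had been suggested at two loops by a numerical fit to the
first coefficients (see \cite{multi}).

\section{The pair creation rate}

In this section $\lambda=0$ and $m=1$. For imaginary $\beta$ the Lagrangian is
given by the renormalized proper-time integral. The electric Lagrangian is its
continuation to $\beta>0$ from the upper half-plane. Let ${\cal U}$ be the
complex plane cut along $(-\infty,-1]$ and $[1,\infty)$. We call a function
{\sl moderate} if it is holomorphic on $\cal U$ and bounded by a constant times a
power of $|z|+1/{\rm dist}(z,\partial{\cal U})$.

\head{Lemma 6.1} For $N_0$ large enough, the Borel transform
\[
\cB^{(l)}(z)=\sum_{N\geq N_0}\frac{\pi^Nc_N^{(l)}(0)}{\Gamma(N-2)}\,z^N
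\]
is moderate. Up to a polynomial in $\beta$ with real coefficients,
\begin{equation}
\cL^{(l)}=\int_0^\infty\frac{dT}{T^3}\,e^{-T}\,\cB^{(l)}(\beta T/\pi),
\qquad\im\beta>0 .
\label{borel}
\end{equation}

\head{Proof} For $\epsilon'=\epsilon$, the $L$-photon term of $K$ is
$T^{L\epsilon-2}\Phi_L(z)$ by scaling. We first show that $\Phi_L$ is moderate,
uniformly on $|\epsilon|=\epsilon_0$. Use the sectors of Lemma 5.2 with $T=1$.
Inside the unit disc the bound was obtained there.

Let $0<\psi=\arg z<\pi$. The number $1$, and each nonzero eigenvalue of $G$, has
real part at least $\sin\psi/(1+|z|)^2$ after multiplication by $-ie^{i\psi}$.
Hence
\[
\re(-ie^{i\psi}Q)\geq\frac{c\,\sin\psi}{(1+|z|)^2}\,|q|^2 .
\]
The momentum integral is $\det Q^{-1/2}$ times a polynomial in the entries of
$Q^{-1}$. It therefore continues to the upper half-plane. By (\ref{kernel}), it
and each of its $\xi$ derivatives are bounded by powers of $|z|+1/\im z$, apart
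from the spin rotations. These grow at most like $e^{\pi\im z}$, which is
compensated by $1/\sin\pi z$ in (\ref{master}). Only finitely many $\xi$
derivatives are needed to reach $\epsilon'=\epsilon$. Since $\Phi_L$ is even, it
is moderate.

Remove from $\Phi_L$ its Taylor terms of degree below $N_0$; they contribute only
to the polynomial. After the mass counterterms are inserted, the rest of
$\cL^{(l)}$ is the mean over $|\epsilon|=\epsilon_0$ of a finite combination of
integrals
\[
\int_0^\infty dT\,T^{a-3}e^{-T}\Phi_L(\beta T/\pi),\qquad
a\in L\epsilon+\{0,1,2,\ldots\}.
\]
To bring such an integral to the form (\ref{borel}), we must multiply the $N$th
Taylor coefficient of $\Phi_L$ by $\Gamma(N-2+a)/\Gamma(N-2)$. Fix an integer
$n>\re a$. The multiplication is achieved by a polynomial in $z\partial_z$,
followed by
\[
\Phi(z)\ \longmapsto\ \frac1{\Gamma(n-a)}\int_0^1du\,
u^{a-n-3}(1-u)^{n-a-1}\,\Phi(uz).
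\]
Both operations preserve moderateness. The equality of the two $T$ integrals
follows by integration by parts and Fubini's theorem. $\square$

\head{Theorem 6.1} (Exponentiation) In on-shell renormalized quenched spinor QED,
for every $l\geq1$ and $\delta>0$, as $\beta=eE/m^2\to0^+$,
\begin{equation}
\im\cL^{(l)}=\frac{\pi^{l-1}}{(l-1)!}\,\frac{m^4\beta^2}{8\pi^3}\,
e^{-\pi/\beta}\,\bigl(1+O(\beta^{1-\delta})\bigr).
\label{t61}
\end{equation}

\head{Proof} By Theorem 5.1,
\[
\cB^{(l)}(z)=\frac{\pi^{l-1}}{(l-1)!}\,\frac1{4\pi^2(1-z^2)}+{\cal R}(z),
\]
where the Taylor coefficients of $\cal R$ are $O(N^{-1+\delta})$. Hence
${\cal R}=O((1-|z|)^{-\delta})$ in the unit disc. In particular, as $z\to1$ we
have ${\cal R}=O(|1-z|^{-\delta})$ for $|\arg(1-z)|\leq\frac\pi2-\theta$, for any
$\theta>0$. By Lemma 6.1, ${\cal R}=O(|1-z|^{-A})$ for
$|\arg(1-z)|\leq\frac{3\pi}4$.

Apply the Phragm\'en-Lindel\"of theorem in the variable $\ln(1-z)$. It bounds the
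exponent of growth between two rays by linear interpolation in the angle. For
small $\theta$ we obtain
\[
{\cal R}=O(|1-z|^{-2\delta}),\qquad|\arg(1-z)|\leq\tfrac\pi2+\theta .
\]

For $\beta>0$, the continuation of (\ref{borel}) is
$(\beta/\pi)^2\int dz\,z^{-3}e^{-\pi z/\beta}\cB^{(l)}(z)$, taken along a ray in
the first quadrant. Its complex conjugate is the integral along the reflected
ray. Deform the difference of the two rays onto the rays
$\arg(z-1)=\pm(\frac\pi2-\theta)$, passing to the left of $z=1$. The pole at $z=1$
gives the main term of (\ref{t61}). The remainder $\cal R$ gives
\[
O\Bigl(\beta^2e^{-\pi/\beta}\int_0^\infty ds\,(s^{-2\delta}+s^A)\,
e^{-\pi s\sin\theta/\beta}\Bigr)
=O\bigl(\beta^{3-2\delta}e^{-\pi/\beta}\bigr).
\]
Since $\delta$ is arbitrary, the theorem follows. $\square$

\head{Comment 6.1} Lemma 6.1 also shows that the weak-field series in a magnetic
field is Borel summable to the quenched Lagrangian at every loop order, as was
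expected (see \cite{dh}).

\section{Conclusions}

At large order the multiloop Euler-Heisenberg coefficients depend on the
radiative corrections through three quantities only. These are the pole mass,
the magnetic moment, and the finite part (\ref{pi}) of the self-interaction of a
circular current. In a purely electric field the magnetic moment drops out,
which leaves the factor $e^{\alpha\pi}$ of \cite{aam,lr}. In a self-dual field it
remains. Any expression of the higher-loop self-dual coefficients by
convolutions of Bernoulli numbers, of the kind anticipated in \cite{bern}, must
therefore reproduce the quenched series for $g-2$ through (\ref{t52}).

Our results hold at each fixed loop order. We have no uniformity in $l$, and so
make no claim about the convergence of the series in $\alpha$, which was also
conjectured in \cite{multi}. We have not treated the diagrams with several
electron loops, which are expected to be subleading \cite{aam,multi}. Nor have we
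treated scalar QED, where a quartic counterterm has to be included.

\begin{thebibliography}{99}
\bibitem{he} W. Heisenberg and H. Euler, Z. Phys. {\bf 98} (1936) 714.
\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 73} (1948) 416;
Phys. Rev. {\bf 82} (1951) 664.
\bibitem{ritus} V. I. Ritus, Sov. Phys. JETP {\bf 42} (1975) 774.
\bibitem{lr} S. L. Lebedev and V. I. Ritus, Sov. Phys. JETP {\bf 59} (1984) 237.
\bibitem{aam} I. K. Affleck, O. Alvarez and N. S. Manton,
Nucl. Phys. B {\bf 197} (1982) 509.
\bibitem{sd} G. V. Dunne and C. Schubert, JHEP {\bf 0208} (2002) 053;
JHEP {\bf 0206} (2002) 042.
\bibitem{miki} H. Miki, J. Number Theory {\bf 10} (1978) 297.
\bibitem{bern} G. V. Dunne and C. Schubert, ``Bernoulli number identities from
quantum field theory and topological string theory'', arXiv:math/0406610.
\bibitem{multi} G. V. Dunne and C. Schubert, ``Multiloop information from the QED
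effective Lagrangian'', arXiv:hep-th/0409021.
\bibitem{hrs17} I. Huet, M. Rausch de Traubenberg and C. Schubert, ``Asymptotic
behaviour of the QED perturbation series'', arXiv:1707.07655.
\bibitem{hms} I. Huet, D. G. C. McKeon and C. Schubert,
JHEP {\bf 1012} (2010) 036.
\bibitem{hrs18} I. Huet, M. Rausch de Traubenberg and C. Schubert, ``Three-loop
Euler-Heisenberg Lagrangian in 1+1 QED, part 1'', arXiv:1812.08380.
\bibitem{dh} G. V. Dunne and Z. Harris, ``On the higher loop Euler-Heisenberg
trans-series structure'', arXiv:2101.10409.
\bibitem{fedotov} A. Fedotov et al., ``Advances in QED with intense background
fields'', arXiv:2203.00019.
\bibitem{taya} H. Taya, ``Schwinger effect in QCD and nuclear physics'',
arXiv:2603.07847.
\bibitem{kruglov} S. I. Kruglov, ``Pair production and vacuum polarization of
arbitrary spin particles with EDM and AMM'', arXiv:hep-th/0110061.
\bibitem{cgtv} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel,
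``A new approach to strong convergence'', arXiv:2405.16026.
\bibitem{speer} E. R. Speer, J. Math. Phys. {\bf 9} (1968) 1404;
Commun. Math. Phys. {\bf 23} (1971) 23.
\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 2} (1966) 301.
\bibitem{lz} J. H. Lowenstein and W. Zimmermann,
Commun. Math. Phys. {\bf 44} (1975) 73.
\bibitem{fhrw} J. Feldman, T. Hurd, L. Rosen and J. Wright, {\it QED: A Proof of
Renormalizability}, Lecture Notes in Physics 312, Springer, 1988.
\bibitem{rss} M. Reuter, M. G. Schmidt and C. Schubert,
Ann. Phys. (N.Y.) {\bf 259} (1997) 313.
\bibitem{tonks} L. Tonks, Phys. Rev. {\bf 50} (1936) 955.
\end{thebibliography}

\end{document}
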